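\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem}{Theorem}
\newcommand{\SD}{\mathrm{SD}}

\begin{document}

\title{Percolation of sticks: exact asymptotics for strong alignment and strong length dispersity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the percolation threshold, $n_c$, of zero-width sticks on a plane. The angles are normally distributed with order parameter $s$, and the lengths are log-normal with unit mean and standard deviation $\SD$. We prove that $n_c=F\sqrt{1+\ln(1+\SD^2)}\big/\big[(1+\SD^2)\sqrt{1-s^2}\big]$, where $F$ is positive and continuous on the closed domain $0\le s\le1$, $0\le\SD\le\infty$. The boundary values of $F$ are given by the thresholds of explicit limiting systems. Thus the threshold diverges with exponent exactly $1/2$ under alignment, and it exceeds the excluded-area prediction by a factor that grows as $\sqrt{\ln\SD}$. We also prove that it decreases strictly with dispersity for $\SD\ge0.81$.
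\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A film of nanowires or nanotubes conducts once the particles form a spanning cluster. The usual model of such a film is a random system of zero-width sticks~\cite{Pike}. In real films the particles are often partly aligned and their lengths are widely spread~\cite{Hicks}, so the threshold is needed as a function of both properties. For isotropic sticks of unit length, the critical number density is $5.637\,285\,8(6)$~\cite{Mertens}.

Anisotropic systems were simulated by Balberg and Binenbaum~\cite{BB}. For angles uniform in $[-\theta_m,\theta_m]$, Yook \emph{et al.}~\cite{Yook} reported $n_c\sim\theta_m^{-0.9}$ at small $\theta_m$. In terms of the order parameter $s$, this reads $n_c\sim(1-s)^{-0.45}$.

Tarasevich and Eserkepov~\cite{TE} simulated normal angles together with log-normal lengths of unit mean. For $s\le0.9$ and $\SD\le1$, they proposed the fit
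\begin{equation}\label{eq:fit}
n_c\approx\frac{5.637-4.59\,\SD^2+2.16\,\SD^3}{\sqrt{1-s^\alpha}},
\end{equation}
where $\alpha$ rises from $1.84$ to $1.94$ with $\SD$.

The excluded-area argument~\cite{BAAW} and the lattice model of Chatterjee and Tarasevich~\cite{CT} give
\begin{equation}\label{eq:exarea}
n_c\approx\frac{\rho_0}{(1+\SD^2)\langle|\sin\gamma|\rangle},
\end{equation}
where $\gamma$ is the angle between two sticks and $\rho_0$ is fitted. This formula predicts $n_c\propto\theta_m^{-1}$, and it involves only two moments of the length. It neglects loops, and it falls faster with $\SD$ than the simulated values do~\cite{CT}. Recent simulations and tree-like estimates deal with particles oriented mainly along two perpendicular axes~\cite{Grazioli,T26}.

Rigorous results are available for related questions. Roy~\cite{Roy} studied the transition for sticks of bounded length. Ahlberg \emph{et al.}~\cite{ATT} proved sharpness for discs of unbounded radius, using rotational symmetry. Superposing widely separated scales is known to raise the critical coverage of discs~\cite{MRS,Gouere14}. A scale-invariant system of sticks, the stick soup, was studied in Refs.~\cite{NW,TU}.

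Our aim is to replace the approximations~\eqref{eq:fit} and~\eqref{eq:exarea} by proved asymptotic laws for the model of Ref.~\cite{TE}. Section~\ref{sec:methods} defines the system and shows that its threshold depends continuously on the distribution of the sticks. Section~\ref{sec:results} derives the asymptotic laws and compares them with earlier work. Section~\ref{sec:concl} gives a summary. We performed no simulations.

\section{Methods}\label{sec:methods}
\subsection{Description of the system}
A stick with center $x$ and vector $v=(v_x,v_y)\ne0$ is the closed segment $x+[-\frac12,\frac12]v$. We identify $v$ with $-v$. Let $\mu$ be a finite measure on vectors with finite second moment. The \emph{system} $\mu$ is the Poisson process of sticks with intensity $d^2x\,\mu(dv)$. The mean number of its sticks that meet a $w\times h$ rectangle is
\begin{equation}\label{eq:hit}
\int(wh+w|v_y|+h|v_x|)\,d\mu .
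\end{equation}
All rectangles have sides parallel to the axes.

The system percolates if the union of its sticks has an unbounded component. By ergodicity, this has probability $0$ or $1$. Put
$$
T(\mu)=\inf\{n: n\mu\text{ percolates}\}.
$$
Adding or lengthening sticks cannot destroy percolation. An invertible linear map $A$ preserves intersections and divides the density of centers by $|\det A|$, so
\begin{equation}\label{eq:affine}
T(A\mu)=T(\mu)/|\det A| .
\end{equation}

In Ref.~\cite{TE}, $v=l(\cos\theta,\sin\theta)$ with independent $l$ and $\theta$. The angle is normal with mean zero and variance $-\frac12\ln s$ (uniform if $s=0$), so that $\langle\cos2\theta\rangle=s$. The length is log-normal with $\langle l\rangle=1$, and $\ln l$ has variance
$$
\sigma^2=\ln(1+\SD^2).
$$
The threshold $n_c(s,\SD)$ is the value of $T$ for this distribution.

Let $\zeta$ and $\xi$ be independent standard normal variables, and put $\lambda=\exp(\sigma\zeta-\sigma^2)$. Then $\lambda$ is distributed as $l/\sqrt{\langle l^2\rangle}$. For $0\le s<1$ and for $s=1$, respectively, define
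\begin{equation}\label{eq:e}
\mathbf e_s=\left(\frac{\cos\theta}{\sqrt{1+s}},\frac{\sin\theta}{\sqrt{1-s}}\right),\qquad
\mathbf e_1=\frac{(1,\xi)}{\sqrt2}.
\end{equation}
Let $\mu_{s,\sigma}$ be the law of $\lambda\mathbf e_s$, with independent factors, and let $N(s,\sigma)=T(\mu_{s,\sigma})$. Equation~\eqref{eq:affine} gives the identity
\begin{equation}\label{eq:reduce}
n_c(s,\SD)=\frac{N(s,\sigma)}{(1+\SD^2)\sqrt{1-s^2}},\qquad s<1 .
\end{equation}
Writing $\theta=\xi\sqrt{-\frac12\ln s}$ shows that $\mathbf e_s\to\mathbf e_1$ as $s\to1$. Hence the law of $\mathbf e_s$ is weakly continuous on $[0,1]$. Each moment of $|\mathbf e_s|$ is bounded uniformly in $s$, and $\langle|\mathbf e_s|^2\rangle=1$.

We call $\mu$ \emph{admissible} if it is the law of $\lambda\mathbf e$ for some $\sigma\ge0$, where $\mathbf e\neq0$ is independent of $\lambda$ and
\begin{itemize}
\item its law is invariant under reflection in the axes and is not confined to one line;
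\item it is either bounded or equal to $\mathbf e_1$.
\end{itemize}
Every $\mu_{s,\sigma}$ is admissible. An admissible law has all moments, and both $X=|v_x|$ and $X=|v_y|$ satisfy
\begin{equation}\label{eq:tail}
P(X>2h)\le o(1)\,P(X>h),\qquad h\to\infty .
\end{equation}
Indeed, bounded, half-normal and log-normal variables satisfy~\eqref{eq:tail}, and the property passes to a product $XY$ of independent factors. To see this, split the event $XY>2h$ in two. On $Y\le\sqrt h$, condition on $Y$ and apply~\eqref{eq:tail} to $X$. On $Y>\sqrt h$, condition on $X$ and apply~\eqref{eq:tail} to the event $Y>\max(\sqrt h,2h/X)$.

\subsection{Finite-size criteria}
Let $H(w,h)$ be the probability that a path along the sticks joins the left and right sides of a $w\times h$ rectangle inside that rectangle. Define $V(w,h)$ in the same way for the bottom and top. Let $a_\mu(L)$ be the probability of a path from $[-L,L]^2$ to the boundary of $[-3L,3L]^2$, and put
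$$
\Lambda_\mu(L)=L\int_{|v|>L}|v|\,d\mu .
$$
We write $\mu[X,Y]$ for the restriction of $\mu$ to $|v_x|\le X$, $|v_y|\le Y$. The following criteria are standard; the first is due to Gou\'er\'e~\cite{Gouere08}.

\begin{lemma}\label{lem:crit}
There are constants $\delta_0>0$ and $\delta_K>0$, $K\ge1$, with these properties.

(a) If, for some $L$, $a_\mu(L)\le\delta_0$ and $\Lambda_\mu(L')\le\delta_0^2$ for all $L'\ge L$, then $\mu$ does not percolate.

(b) If $H(3w,h)$ and $V(w,3h)$ are at least $1-\delta_K$ in the system $\mu[Kw,Kh]$, then $\mu$ percolates.
\end{lemma}

\begin{proof}
(a) Cover the boundaries of $[-10L,10L]^2$ and $[-30L,30L]^2$ by a bounded number of squares of side $2L$ centered on them. A path between the two boundaries crosses the annuli of scale $L$ around two of these squares, and the annuli are at least $14L$ apart. Crossings made of sticks of length at most $L$ are then independent. Longer sticks are controlled by~\eqref{eq:hit}. Hence
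$$
a_\mu(10L)\le C[a_\mu(L)^2+\Lambda_\mu(L)]
$$
with an absolute constant $C$. For $\delta_0=1/(2C)$, induction gives $a_\mu(10^jL)\le\delta_0$. Since $\Lambda_\mu(L)\to0$, the recursion then gives $a_\mu(10^jL)\to0$. Percolation would imply $a_\mu\to1$.

(b) Place a $w\times h$ block at each point of $2w\mathbb Z\times2h\mathbb Z$. Declare the bond between neighboring blocks open if the rectangle that they span is crossed lengthwise and both blocks are crossed in the other direction. Each bond is open with probability at least $1-3\delta_K$. The range of dependence is bounded in terms of $K$, so the open bonds percolate for small $\delta_K$~\cite{LSS}. Their crossings form an unbounded cluster.
\end{proof}

For admissible $\mu$, part (a) gives $T(\mu)>0$. Part (b) gives $T(\mu)<\infty$, since dense sticks of two directions cross a fixed rectangle with probability close to one.

\subsection{Stability of the percolation threshold}
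The limits studied below involve rare long sticks, and we must show that these cannot shift the threshold. The difficulty is that the lengths are unbounded and there is no rotational symmetry. We first prove that no interval of densities escapes both criteria.

We use the Harris, Poincar\'e, Mecke and Russo formulas for Poisson processes~\cite{LP}. We also use the van den Berg--Kesten (BK) inequality: an increasing event of probability $c$ occurs on $k$ disjoint sets of sticks with probability at most $c^k$~\cite{vdB}. The addition of a few independent sticks in Step~2 is the sprinkling method~\cite{GM}. The exploration in Step~3 follows Ref.~\cite{DRT}. The idea of obtaining a sharp threshold by changing the tail of the size distribution comes from Dembin and Tassion~\cite{DT}.

\begin{proposition}\label{prop:sharp}
Let $\mu$ be admissible, let $\liminf_{L\to\infty}a_{n\mu}(L)>0$, and let $n'>n$. Then there are a constant $K$ and a sequence of pairs $(w,h)$ along which $H(3w,h)$ and $V(w,3h)$ tend to $1$ in the system $n'\mu[Kw,Kh]$.
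\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$. Positive constants $c,c'$ may change from line to line and may depend on $\mu$, $n$ and $\varepsilon$, but not on the scale. Steps~1 and~2 produce a sequence with $w,h\to\infty$ along which
\begin{equation}\label{eq:cross}
H(1.01w,h)\ge c,\qquad V(w,1.01h)\ge c
\end{equation}
in the system $(1+\varepsilon)n\mu[Kw,Kh]$, with $K$ fixed.

\emph{Step 1: choice of the rectangle.}
A path across the annulus crosses one of four $2L\times6L$ rectangles the short way. Steps~1 and~2 use no property that distinguishes the two axes. We may therefore assume that $H(L,3L)\ge c_0$ in the system $n\mu$ for a sequence $L\to\infty$, with $0<c_0\le1/40$.

Put $w_j=3^{-j}L$, $h_j=3\cdot10^{-j}L$ and $G(h)=\mu(|v_y|>h)$. As long as $h_j\ge1$, we have $w_j\ge\sqrt L$ for large $L$. All moments are finite, so a stick with $|v_x|>w_j/4$ meets the $w_j\times h_j$ rectangle with probability $o(1)$, uniformly in such $j$. Starting from $j=0$, stop at the first $j$ for which one of the following holds:

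(i) with probability at least $c_0/2$, the $w_j\times h_j$ rectangle has a left--right crossing of vertical extent at least $h_j/20$;

(ii) $w_jh_jG(10h_j)\ge1$.

Suppose that $H(w_j,h_j)\ge c_0$ and that we do not stop at $j$. A crossing of vertical extent less than $h_j/20$ lies in one of $19$ fixed strips of height $h_{j+1}$. Hence $H(w_j,h_{j+1})\ge c_0/38$. Such a crossing traverses the left and right thirds of its strip, which gives
$$
H(w_j,h_{j+1})\le H(w_{j+1},h_{j+1})^2+o(1).
$$
Thus $H(w_{j+1},h_{j+1})\ge\sqrt{c_0/40}\ge c_0$.

For fixed $h$, $H(w,h)\to0$ as $w\to\infty$, because by ergodicity some vertical segment across the strip meets no stick. The procedure must therefore stop, at a pair $(w,h)$ with $w,h\to\infty$ and $H(w,h)\ge c_0$.

At this pair, $whG(100h)\le1$. For $j\ge1$ this holds because (ii) failed at $j-1$, and for $j=0$ it follows from the moments. By~\eqref{eq:hit} and~\eqref{eq:tail}, the mean number of sticks with $|v_y|>200h$ and $|v_x|\le w/4$ that meet the rectangle is $O(whG(200h))=o(1)$. We may thus pass to the system $\nu=n\mu[w/4,200h]$ at a cost $o(1)$ in probability.

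In case (ii), consider the sticks of $\nu$ with $|v_y|>10h$ whose centers lie in a given $(w/4)\times h$ rectangle. Their mean number is at least $n/4-o(1)$. Each crosses the concentric $(w/2)\times2h$ rectangle vertically. So $V(w/2,2h)\ge c$, and~\eqref{eq:cross} holds for the pair $(w/2,h)$.

In case (i), round the lowest and highest levels of the crossing outward to multiples of $h/2000$. There are boundedly many outcomes. Hence some rectangle $Q$, of width $w$ and height between $h/20$ and $h$, contains a \emph{piece} with probability at least $c$. Here a piece is a connected component of the union of the sticks intersected with $Q$ that comes within $1/100$ of all four sides, in units in which $Q$ is a unit square. Step~2 treats this case, in these units.

\emph{Step 2: gluing two pieces.}
Lower the intensity of $\nu$, if necessary, so that a piece exists with probability exactly $c\le1/2$. Let $Z$ be the number of pieces. Since $Q$ is convex, different pieces use different sticks. The BK inequality gives $P(Z\ge k)\le2^{-k}$, so $\langle Z^2\rangle\le3$.

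Let $\Gamma$ be a typical piece: its law is the mean counting measure of pieces divided by $\langle Z\rangle$. Let $\Gamma'$ be a uniformly chosen piece of an independent sample, conditioned on $Z\ge1$. Put
$$
q(z)=P\big(\Gamma\cap(\Gamma'+z)\ne\emptyset\big).
$$
Then $\int q\,d^2z$ is the mean area of the difference set $\Gamma-\Gamma'$.

If polygonal paths $\gamma$ and $\gamma'$ have end-to-end vectors $b$ and $b'$, then
\begin{equation}\label{eq:area}
\operatorname{area}(\gamma-\gamma')\ge|\det(b,b')| .
\end{equation}
Indeed, let $b$ and $b'$ be nonparallel. For every $z$, the infinite chains $\gamma+\mathbb Zb$ and $z+\gamma'+\mathbb Zb'$ stay near two nonparallel lines, so they intersect. Hence the translates of $\gamma-\gamma'$ by the lattice $\mathbb Zb+\mathbb Zb'$ cover the plane, which proves~\eqref{eq:area}.

The piece $\Gamma$ contains a path with $b=(X,y)$, and $\Gamma'$ contains one with $b'=(x,Y)$, where $X,Y\ge0.98$. The mirror image of $\Gamma'$ has the same law as $\Gamma'$, and
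$$
|XY-xy|+|XY+xy|\ge2XY .
$$
Therefore $\int q\,d^2z\ge0.96$. Since $q\le1$ and $q$ vanishes outside $[-1,1]^2$, the set $\{q\ge1/8\}$ has area at least $0.46$. Its image under $z\mapsto(|z_x|,|z_y|)$ is a subset of $[0,1]^2$ of area at least $0.115$. Integrating over the lines $x+y=t$, $0\le t\le2$, we find two points $(x_1,y_1)$ and $(x_2,y_2)$ of this image with
\begin{equation}\label{eq:two}
x_1-x_2=y_2-y_1\ge0.05 .
\end{equation}

Fix $z$ with $q(z)\ge1/8$. Let $Q_z$ be the smallest rectangle containing $Q$ and $Q+z$. Add an independent system $\varepsilon\nu$. Call an original piece \emph{good} if the component in $Q_z$ that now contains it comes within $1/100$ of all four sides of $Q_z$.

By the Mecke formula, given the typical piece $\Gamma$ and its sticks, the other original sticks form the system $\nu$ restricted to sticks that miss $\Gamma$. We may therefore use a fresh sample of $\nu$ as follows. Its sticks that miss $\Gamma$ serve as the other original sticks. Those that meet $\Gamma$ are each kept with probability $\varepsilon$ and belong to the added system.

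With probability $cq(z)$, the fresh sample has a piece in $Q+z$ and a uniformly chosen such piece meets $\Gamma$. From each of the four extreme points of this piece, follow its sticks up to the first one that meets $\Gamma$. These last sticks, at most four, are all kept with probability at least $\varepsilon^4$. In that case the four points are joined to $\Gamma$, inside $Q_z$ by convexity, and $\Gamma$ is good.

The mean number of good pieces is thus at least $\langle Z\rangle c\,\varepsilon^4/8\ge c^2\varepsilon^4/8$. By the Cauchy--Schwarz inequality and $\langle Z^2\rangle\le3$, a good piece exists with probability at least $c'>0$. For the two points in~\eqref{eq:two}, this gives
$$
H(0.98+x_1,1+y_1)\ge c',\quad V(1+x_2,0.98+y_2)\ge c' .
$$
So~\eqref{eq:cross} holds for the pair $(1+x_2,1+y_1)$. In the original units, this pair is within bounded factors of the pair from Step~1, so $K$ can be fixed.

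\emph{Step 3: raising the probabilities.}
Put $n_1=(1+\varepsilon)n$ and $\nu_0=n_1\mu[Kw,Kh]$. Chain a bounded number of translates of the crossings in~\eqref{eq:cross}, joining them by transverse crossings of their overlaps. The Harris inequality gives $H(3w,h)\ge c$ and $V(w,3h)\ge c$ in the system $\nu_0$.

Four such crossings form a circuit around a $w\times h$ rectangle, and $w,h\to\infty$. Hence, in the system $n_1\mu$, every bounded set is surrounded by a circuit with positive probability, and so almost surely by ergodicity. Call a path \emph{vacant} if it meets no stick. Let $\beta(R,r)$ be the probability, in $n_1\mu$, of a vacant path from a disc of radius $R$ to the concentric circle of radius $r$. Then $\beta(R,r)\to0$ as $r\to\infty$.

Keep $\zeta$ and $\xi$ as marks of the sticks, with $\xi=0$ if $\mathbf e$ is bounded. Define
$$
W=1+\max(\zeta,0)+\xi^2,\qquad \nu_t=e^{tW}\nu_0,\quad0\le t\le\tfrac14 .
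$$
Let $f$ be the indicator of a left--right crossing of the $3w\times h$ rectangle, and let $p(t)=\langle f\rangle$ in $\nu_t$. Let $g$ be the probability that inserting a given stick changes $f$ from $0$ to $1$. Fix $M>1$. Denote by $I_\le$ and $I_>$ the integrals of $g\,d^2x\,d\nu_t$ over $W\le M$ and over $W>M$. The Russo formula gives
\begin{equation}\label{eq:russo}
p'(t)=\int Wg\,d^2x\,d\nu_t\ge I_\le+MI_> .
\end{equation}

Divide the sticks into independent blocks. One block contains all sticks with $W>M$. The remaining sticks have length at most some $R_M$, and we group them by the unit cell that contains their center. The inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS,DRT} states that
$$
\operatorname{Var}f\le\sum_i\rho_i\,P(f\ne f^{(i)}).
$$
Here $f^{(i)}$ is the value of $f$ after block $i$ is resampled, and $\rho_i$ is the probability that a given algorithm determining $f$ reads block $i$. By the Poincar\'e inequality, $P(f\ne f^{(i)})$ is at most twice the integral of $g$ over block $i$.

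Our algorithm reads the block $W>M$ and chooses a uniformly random horizontal line across the rectangle. To \emph{resolve} a cell, it reads all cells within distance $R_M$ of it. It resolves the cells on the line. It then repeatedly resolves any cell reached by a vacant path that starts on the line and runs through resolved cells inside the rectangle. This finds all vacant components of the rectangle that meet the line. It determines $f$, because $f=0$ exactly when one of them joins the top to the bottom.

Let $R=R_M+3$ and $r>R$. A cell whose center is farther than $r$ from the line is read only if a vacant path leads from distance $R$ to distance $r$ from that center. Since $\nu_t\ge\nu_0$, every cell has
$$
\rho_i\le2r/h+\beta(R,r)+o(1),
$$
where $o(1)$ accounts for the truncation and vanishes as $w,h\to\infty$. Choose $r$ large. Then $\rho_i\le1/M$ for all cells and all $t$, far enough along the sequence. With~\eqref{eq:russo}, this gives
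$$
p(1-p)\le2\,(I_\le/M+I_>)\le2p'/M .
$$
Thus $p(t)/[1-p(t)]\ge ce^{Mt/2}$. Since $M$ is arbitrary, $p(t)\to1$ along the sequence for each fixed $t>0$. The same argument applies to $V(w,3h)$.

\emph{Step 4: removing the weight.}
Let $\phi$ be the standard normal density. Replace $\zeta$ by $\zeta+t\chi(\zeta)$, where $\chi=1$ for $\zeta\le0$, $\chi=1-\zeta$ on $[0,1]$, and $\chi=0$ for $\zeta\ge1$. This lengthens each stick by a factor of at most $e^{\sigma t}$. It turns the density $e^{t\max(\zeta,0)}\phi(\zeta)$ into a density that equals $\phi(\zeta-t)$ for $\zeta\le t$, equals $e^{t^2/2}\phi(\zeta-t)$ for $\zeta\ge1$, and is $[1+O(t)]\phi(\zeta-t)$ in between. Also, $e^{t\xi^2}\phi(\xi)$ is $(1-2t)^{-1/2}$ times the density of $\xi/\sqrt{1-2t}$.

The lengthened system is therefore contained in $n_1e^{Ct}A_t\mu$, where $C$ is a constant and
$$
A_t=e^{\sigma t}\operatorname{diag}\big(1,(1-2t)^{-1/2}\big).
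$$
The second diagonal entry is replaced by $1$ if $\mathbf e$ is bounded. Applying $A_t^{-1}$ maps this system to $n_1e^{Ct}(\det A_t)\mu$. It rescales $w$ and $h$, and the truncation constant changes by a bounded factor. For small $\varepsilon$ and $t$, the resulting density is below $n'$.
\end{proof}

\begin{corollary}\label{cor:cont}
Let finite measures $\mu_k$ with bounded third moments converge weakly to an admissible $\mu$. Then $T(\mu_k)\to T(\mu)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:hit}, the sticks that meet a fixed bounded region converge in law. Their centers have a density, so almost surely a small displacement of their ends neither creates nor destroys a given crossing. Crossing probabilities at a fixed scale therefore converge.

Let $n'>n>T(\mu)$. Then $a_{n\mu}(L)\to1$. Proposition~\ref{prop:sharp} gives a pair $(w,h)$ for which both crossing probabilities exceed $1-\delta_{2K}$ in $n'\mu[Kw,Kh]$. The same holds in $n'\mu_k[2Kw,2Kh]$ for large $k$, so $T(\mu_k)\le n'$ by Lemma~\ref{lem:crit}(b).

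Let $n<T(\mu)$. Then $\liminf a_{n\mu}(L)=0$, since otherwise Proposition~\ref{prop:sharp} and Lemma~\ref{lem:crit}(b) would give percolation below $T(\mu)$. The third moments give $\Lambda_{n\mu_k}(L)\le C/L$ uniformly in $k$. Choose $L$ with $a_{n\mu}(L)<\delta_0$ and $C/L\le\delta_0^2$. Lemma~\ref{lem:crit}(a) gives $T(\mu_k)\ge n$ for large $k$.
\end{proof}

\section{Results}\label{sec:results}
The limit of strong dispersity is described by a stick soup. Let $\Sigma_s$ be the measure of the vectors $\lambda\mathbf e_s$ when $\lambda>0$ is given the weight $\lambda^{-3}d\lambda$. The intensity $d^2x\,\Sigma_s(dv)$ is invariant under dilations. In polar coordinates $(r,\psi)$,
\begin{equation}\label{eq:soup}
\Sigma_s(dv)=r^{-3}dr\,m_s(d\psi),
\end{equation}
where $m_s$ is the distribution of the direction of $\mathbf e_s$ weighted by $|\mathbf e_s|^2$. It is a probability measure.

A \emph{window} is a compact set of nonzero vectors. For $s=1$ we also require it to avoid the vertical axis. On a window, $|\ln\lambda|$ is bounded. Define
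\begin{equation}\label{eq:u}
u(s)=\inf_{\text{windows }\mathcal K}T(\Sigma_s|_{\mathcal K}).
\end{equation}
This is the least intensity above which some finite range of scales of the soup percolates.

\begin{theorem}
The reduced threshold $N$ in~\eqref{eq:reduce} has the following properties.

(a) It is finite, positive and continuous on $[0,1]\times[0,\infty)$.

(b) For each $s\in[0,1]$, the ratio $N(s,\sigma)/\sigma$ is nonincreasing in $\sigma>0$.

(c) As $\sigma\to\infty$, $N(s,\sigma)/\sigma\to\sqrt{2\pi}\,u(s)$ uniformly in $s\in[0,1]$. The function $u$ is finite, positive and continuous on $[0,1]$.
\end{theorem}

\begin{proof}
(a) The laws $\mu_{s,\sigma}$ are admissible and weakly continuous in $(s,\sigma)$, and their third moments are locally bounded. Apply Corollary~\ref{cor:cont}.

(b) Completing the square puts the distribution of $\lambda$ in the form
$$
\frac1{\sqrt{2\pi}\,\sigma}\exp\left(-\frac{(\ln\lambda-\sigma^2)^2}{2\sigma^2}\right)\frac{d\lambda}{\lambda^3}.
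$$
Dilate the plane by $e^{-\sigma^2}$. This preserves $d^2x\,\lambda^{-3}d\lambda$ and removes the shift of $\ln\lambda$. Hence
\begin{equation}\label{eq:U}
U(s,\sigma):=\frac{N(s,\sigma)}{\sqrt{2\pi}\,\sigma}=T\big(e^{-(\ln\lambda)^2/2\sigma^2}\,\Sigma_s\big).
\end{equation}
The measure on the right increases with $\sigma$, so $U$ is nonincreasing.

(c) On any window, the Gaussian factor in~\eqref{eq:U} tends uniformly to $1$. Hence $\lim_{\sigma\to\infty}U\le u(s)$. Conversely, by Corollary~\ref{cor:cont}, the threshold of $\mu_{s,\sigma}$ is the limit of the thresholds of its restrictions to growing windows. The Gaussian factor is at most $1$, so $U(s,\sigma)\ge u(s)$. Thus $U(s,\sigma)$ decreases to $u(s)$, which is finite by (a).

For the system $\nu=J\Sigma_s|_{\mathcal K}$, Eq.~\eqref{eq:soup} gives $\Lambda_\nu(L)\le J$ for all $L$. Also $a_\nu(L)\to0$ as $L\to0$, by~\eqref{eq:hit}. Lemma~\ref{lem:crit}(a) now yields $u(s)\ge\delta_0^2>0$.

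As an infimum of continuous functions, $u$ is upper semicontinuous. To prove lower semicontinuity, fix $s_0\in[0,1]$ and $\varepsilon>0$. By~\eqref{eq:e}, the density of $m_s$ tends almost everywhere to that of $m_{s_0}$ as $s\to s_0$. For $s_0=1$, the limit is $\frac12(1+y^2)\phi(y)$ in terms of the slope $y$. By Scheff\'e's lemma, the convergence holds in total variation. Given $\kappa>0$, we can therefore write, for $s$ near $s_0$,
$$
m_s\le m_{s_0}|_{\mathcal D}+m' .
$$
Here $\mathcal D$ is a compact set of nonvertical directions, and $m'$ has mass at most $\kappa$.

Suppose that $u(s)<J<u(s_0)-\varepsilon$, so that $J\Sigma_s$ percolates on some window. This system is contained in the union of $J\Sigma_{s_0}$, restricted to a window, and an independent system of \emph{surplus} sticks coming from $m'$. The surplus sticks occupy finitely many length classes $2^k\le r<2^{k+1}$. Group those of class $k$ by the cell of side $2^k$ that contains their center. Each group lies in the concentric square of side $3\cdot2^k$. By~\eqref{eq:soup}, it is nonempty with probability at most $\frac38u(s_0)\kappa$.

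Now take the system $\varepsilon\Sigma_{s_0}$. With a cell of side $2^k$, associate its sticks that have slope in $[-2,2]$, length in $[20\cdot2^k,40\cdot2^k)$, and center within $10\cdot2^k$ of the cell. Each stick is associated with a bounded number of cells. Splitting the intensity among them gives an independent family of sticks for each cell. With probability $c(\varepsilon,s_0)>0$, a family contains four sticks that enclose the square of side $3\cdot2^k$. This probability does not depend on $k$, by scale invariance.

Choose $\kappa$ with $\frac38u(s_0)\kappa<c(\varepsilon,s_0)$. We can then couple the systems so that every nonempty group is enclosed by such a quadrilateral. Replace the surplus sticks by these families. The new system is contained in $(J+\varepsilon)\Sigma_{s_0}$ restricted to a window, so it does not percolate. Every disc is therefore surrounded by a circuit that is vacant in the new system. The quadrilaterals have bounded diameter, so a sufficiently large vacant circuit cannot enter any of them. It is thus vacant in the original system as well, which contradicts percolation of that system.

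Hence $u(s)\ge u(s_0)-\varepsilon$ near $s_0$, and $u$ is continuous. Dini's theorem shows that the convergence $U\to u$ is uniform.
\end{proof}

Part (a) gives the law for strong alignment. For every fixed $\SD\ge0$,
\begin{equation}\label{eq:align}
n_c\sim\frac{N(1,\sigma)}{(1+\SD^2)\sqrt{2(1-s)}},\qquad s\to1 ,
\end{equation}
where, here and below, $\sim$ means that the ratio tends to one. This confirms the square root in the fit~\eqref{eq:fit} and rules out the exponent $0.45$.

Uniform angles are treated in the same way. The vector $(\cos\theta,\theta_m^{-1}\sin\theta)$ converges in law to $(1,y)$, with $y$ uniform on $[-1,1]$, and the limit is admissible. By~\eqref{eq:affine} and Corollary~\ref{cor:cont}, $\theta_mn_c$ has a finite positive limit. The power $\theta_m^{-1}$ predicted in Ref.~\cite{CT} is therefore exact, and the exponent $0.9$ of Ref.~\cite{Yook} is not asymptotic.

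Part (c) gives the law for strong dispersity. Uniformly in $0\le s<1$,
\begin{equation}\label{eq:disp}
n_c\sim\frac{2u(s)\sqrt{\pi\ln\SD}}{\SD^2\sqrt{1-s^2}},\qquad\SD\to\infty .
\end{equation}
At fixed $s$, the ratio of the true threshold to~\eqref{eq:exarea} thus grows as $\sqrt{\ln\SD}$. The sign of this correction agrees with the discrepancy noted in Ref.~\cite{CT}. Its origin is seen in~\eqref{eq:U}: the second moment is spread over a number of length scales of order $\sigma$, and percolation requires a fixed intensity per scale.

It follows that no formula based on the first two moments of the length can be accurate within a constant factor. Take any two-valued length distribution with the same mean and $\SD$. One of its two lengths carries at least half of $\langle l^2\rangle$. Keeping only those sticks bounds its threshold by $2n_c(s,0)/(1+\SD^2)$. The ratio of~\eqref{eq:disp} to this bound is unbounded.

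Part (b) holds at finite dispersity. For $\sigma\ge\sigma_0>0$, with corresponding standard deviations $\SD$ and $\SD_0$,
\begin{equation}\label{eq:mono}
n_c(s,\SD)\le n_c(s,\SD_0)\,\frac{\sigma e^{-\sigma^2}}{\sigma_0e^{-\sigma_0^2}} .
\end{equation}
The function $\sigma e^{-\sigma^2}$ decreases strictly for $\sigma^2\ge1/2$. Hence, for every $s<1$, the threshold decreases strictly with dispersity when $\SD\ge(\sqrt e-1)^{1/2}\approx0.805$. If we accept the simulated value $n_c(0,1)=3.21(1)$~\cite{TE}, then $u(0)\le3.09$ and $n_c(0,2)\le1.97$. Extrapolation of~\eqref{eq:fit} would give $4.56$ for the latter.

Finally, for one family of angular distributions, the dependence on $s$ at strong dispersity can be found completely. Consider the density
$$
f_\theta(\theta)=\frac{(1-s^2)^{3/2}}{\pi(1-s\cos2\theta)^2},\qquad0\le\theta<\pi ,
$$
for which $\langle\cos2\theta\rangle=s$. Define $\mathbf e_s$ by~\eqref{eq:e}. Then
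$$
|\mathbf e_s|^2=\frac{1-s\cos2\theta}{1-s^2},\qquad
\frac{d\theta}{d\psi}=|\mathbf e_s|^2\sqrt{1-s^2},
$$
so $m_s(d\psi)=|\mathbf e_s|^2f_\theta\,d\theta=d\psi/\pi$. The reduced soup is isotropic for every $s$. The proof that $U\to u$ applies unchanged and gives
\begin{equation}\label{eq:exact}
\lim_{\SD\to\infty}\frac{n_c(s,\SD)}{n_c(0,\SD)}=\frac1{\sqrt{1-s^2}} .
\end{equation}
This is the form of~\eqref{eq:fit} with $\alpha=2$ exactly. For normal angles, the right side of~\eqref{eq:exact} acquires the factor $u(s)/u(0)$.

\section{Conclusion}\label{sec:concl}
We have determined the asymptotic behavior of the percolation threshold of sticks with normal angles and log-normal lengths. The theorem shows that
$$
n_c(s,\SD)=F(s,\SD)\,\frac{\sqrt{1+\ln(1+\SD^2)}}{(1+\SD^2)\sqrt{1-s^2}},
$$
where $F=N/\sqrt{1+\sigma^2}$ extends to a positive continuous function on $[0,1]\times[0,\infty]$. At $s=1$, $F$ is fixed by the threshold of sticks with Gaussian slopes. At $\SD=\infty$, it equals $\sqrt{2\pi}\,u(s)$. The two limits commute. The explicit factor therefore carries all the singular behavior, and a fit is needed only for a continuous function on a compact domain.

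We have not obtained numerical values of $N(1,\sigma)$ and $u(s)$, nor rates of convergence. Monotonicity in $s$, and monotonicity in $\SD$ below $0.805$, still rest on simulation. Both amplitudes are defined by systems with no diverging aspect ratio, and the second is approached monotonically, so they are natural targets for further numerical work.

\end{document}
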